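# Extension of stratified bundles across conical divisors, with applications to $\mathcal M_{g,n}$ and to configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic $p$ a stratified bundle on an open variety may be irregular at infinity, and its exponents may be arbitrary $p$-adic integers. I give a geometric condition on the boundary which rules out both. The Deligne–Mumford boundary satisfies it for $g\ge 3$. Hence all stratified bundles of a given rank on $\mathcal M_{g,n}$ extend to a single smooth proper stack, obtained from $\overline{\mathcal M}_{g,n}$ by taking prime-to-$p$ roots of the boundary. The same holds for configuration spaces of curves of genus at least two. Examples show that the bound on $g$ is sharp, and that a negative normal bundle is not enough.

## §0 Introduction and statement of results

Let $k$ be an algebraically closed field of characteristic $p>0$. The counterparts over $k$ of flat vector bundles are the bundles on which all differential operators act. By a theorem of Katz they can be described using only the absolute Frobenius $F$.

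**0.0 Definition-Lemma** (see [Gieseker75, 1.3]). A **stratified bundle** on a scheme or Deligne–Mumford stack over $\mathbb F_p$ is a sequence of vector bundles $E=E_0,E_1,\dots$ with isomorphisms $F^*E_{m+1}\cong E_m$. On a smooth $k$-variety these are equivalent to $\mathcal O$-coherent modules over the sheaf of differential operators $\mathcal D=\bigcup_{q=p^m}\mathcal End_{\mathcal O^q}(\mathcal O)$.

Let $\mathcal X$ be a smooth connected Deligne–Mumford stack of finite type over $k$, let $D$ be a normal crossing divisor, and put $\mathcal U=\mathcal X\setminus D$. A stratified bundle on $\mathcal U$ is *regular singular* along $D$ if it has a torsion free coherent extension stable under logarithmic differential operators. It then has *exponents* in $\mathbb Z_p/\mathbb Z$ along each component of $D$.

The best behavior one can hope for is that the bundle extends after taking roots of $D$. For $N$ prime to $p$, let $\mathcal X_N\to\mathcal X$ be the root stack of [MatsukiOlsson05, 4.1]. Over an étale chart on which the branches of $D$ have equations $t_1,\dots,t_a$, it is
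$$[\operatorname{Spec}\mathcal O[s_1,\dots,s_a]/(s_i^N-t_i)\;/\;\mu_N^a].$$
It is smooth over $k$, proper over $\mathcal X$, and contains $\mathcal U$. My criterion for extension to $\mathcal X_N$ asks that an arc transverse to $D$ move in a complete family of a particular shape.

**0.1 Definition.** Let $B$ be a smooth connected projective curve over an algebraically closed field $\Omega\supset k$, and let $M$ be a line bundle of positive degree on $B$. For an affine open set $U=\operatorname{Spec}R$ put
$$A(U)=\prod_{j\ge0}\Gamma(U,M^j).$$
A generator $t$ of $M|_U$ identifies $A(U)$ with $R[[t]]$.

A **formal cone** in $(\mathcal X,D)$ consists of such a pair $(B,M)$, a finite affine cover $\{U_i\}$ trivializing $M$, and $k$-morphisms $\varphi_i:\operatorname{Spec}A(U_i)\to\mathcal X$ which send $\{t\ne0\}$ into $\mathcal U$. The $\varphi_i$ are to be identified over the rings $A(U_i\cap U_j)$, compatibly on triple overlaps. The **ruling** over $b\in B(\Omega)$ is the induced arc $\operatorname{Spec}\Omega[[t]]\to\mathcal X$.

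A component $\Delta$ of $D$ is **conical** if there are an étale chart $X\to\mathcal X$, a generic point $\eta$ of the inverse image of $\Delta$, with residue field $K$, and a $k$-isomorphism $\widehat{\mathcal O}_{X,\eta}\cong K[[t]]$, such that the arc
$$\operatorname{Spec}\overline K[[t]]\to\operatorname{Spec}K[[t]]\to\mathcal X$$
is a ruling of a formal cone.

**0.2 Theorem.** *Assume every component of $D$ is conical. For each $r$ there is an integer $N$, prime to $p$, such that every stratified bundle of rank at most $r$ on $\mathcal U$ extends uniquely to a stratified bundle on $\mathcal X_N$.*

**0.3 Corollary.** *In the situation of (0.2), every stratified bundle of rank at most $r$ on $\mathcal U$ is regular singular along $D$, with exponents in $\frac1N\mathbb Z/\mathbb Z$. If $\mathcal X$ is proper, there is a generically finite surjection $Y\to\mathcal X$ from a smooth projective variety such that the pullbacks of all these bundles extend to stratified bundles on $Y$.*

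### Application to $\mathcal M_{g,n}$

**0.4 Theorem.** *Let $g\ge3$ and $n\ge0$. Every boundary divisor of $\overline{\mathcal M}_{g,n}$ is conical. In particular every stratified bundle on $\mathcal M_{g,n}$ is regular singular, and its exponents are rational, with denominators bounded in terms of $g,n,p$ and the rank.*

Nothing is assumed about the monodromy group, and $k$ is any algebraically closed field of positive characteristic. For $g\le2$ the conclusion of (0.2) fails whenever $\mathcal M_{g,n}$ has positive dimension, see (3.1).

### Application to configuration spaces

Let $F(C,n)\subset C^n$ be the space of $n$ distinct ordered points on a curve $C$, and let $C[n]$ be its compactification from [FultonMacPherson94].

**0.5 Theorem.** *If $C$ is a smooth connected projective curve of genus at least two, then every boundary divisor of $C[n]$ is conical.*

The space $F(C,n)$ has many stratified bundles with infinite monodromy, for instance pullbacks from $C$. I do not know whether $\mathcal M_{g,n}$ has any for $g\ge3$. Theorem (0.4) settles the behavior at infinity, but does not classify the bundles.

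### Related literature

Regular singular stratified bundles and their exponents were introduced in [Gieseker75]. Kindler proved that a bundle with finite monodromy is regular singular exactly when the corresponding cover is tame [Kindler15]. Esnault and Mehta proved Gieseker's conjecture that stratified bundles on a simply connected smooth projective variety are trivial [EsnaultMehta10].

The closest earlier work I know on open varieties is [EsnaultSrinivas16]. It extends the Esnault–Mehta theorem, over $\overline{\mathbb F}_p$, to smooth varieties having a normal projective compactification with boundary of codimension at least two. A small boundary does not force regular singularities, see (3.2), so (0.4) needs a further property of the moduli space. I have not found the question answered by (0.4) treated in print. Over $\mathbb C$, the analogue of the rationality of exponents is the quasi-unipotence of Dehn twists in linear representations, see [AramayonaSouto16].

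Several ingredients are borrowed. The complete curves $B$ come from Keel's semi-ampleness theorem [Keel99], by an argument developed in [Zaal99], [Choi23] and [ChenGounelasOttem26]. Linearizing a neighborhood order by order is Grauert's method [Grauert62]. The smoothing of a node is the plumbing construction of [IharaNakamura97] and [Looijenga13]. Testing regularity by saturating a lattice under logarithmic operators goes back to [GérardLevelt73]. Formula (1.3.1) is a characteristic $p$ form of the classical relation between residues and degree.

### Plan of the paper

Theorem (0.2) and its corollary are proved in §1. Section 2 supplies the two lemmas needed to build cones. The counter-examples are in §3. I prove (0.4) in §4 and (0.5) in §5.

### 0.6 Notation and conventions

Throughout, $q=p^m$, and $R((t))=R[[t]][1/t]$. A **lattice** in a finite $R((t))$-module is a finite $R[[t]]$-submodule which generates it.

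Let $E$ be a stratified bundle over a ring $S$. An additive endomorphism of $S$ which is linear over the $q$-th powers acts on $E=S\otimes_{F^m}E_m$ through the first factor. This action is unchanged when $m$ is increased, and it respects composition. All operators below act in this way.

## §1 Proof of the main theorem

**1.0 Weights.** Let $R$ be a noetherian $\mathbb F_p$-algebra and $E$ a stratified bundle over $R((t))$. Let $\mathcal A$ be the algebra of locally constant functions $\mathbb Z_p\to\mathbb F_p$. It acts on $R((t))$ by
$$h\Big(\sum a_jt^j\Big)=\sum h(j)a_jt^j .$$
If $h$ has period $q$, this operator is $R((t^q))$-linear. So $\mathcal A$ acts $R$-linearly on $E$. The action commutes with base change in $R$, and is unchanged if $t$ is multiplied by a unit of $R$.

The functions $\delta_n(j)=\binom jn$, $n\ge0$, form a basis of $\mathcal A$. Vandermonde's identity gives
$$\delta_n(fv)=\sum_{i=0}^n\delta_i(f)\,\delta_{n-i}(v),\qquad f\in R((t)),\ v\in E. \tag{1.0.1}$$
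For $\alpha\in\mathbb Z_p$ define the weight space
$$W_\alpha=\{v\in E: hv=h(\alpha)v\text{ for all }h\in\mathcal A\}.$$
Multiplication by $t$ maps $W_\alpha$ isomorphically onto $W_{\alpha+1}$. Call $E$ **bounded** if it has an $\mathcal A$-stable lattice.

**1.1 Lemma.** *Let $\Lambda$ be any lattice. Then $E$ is bounded iff there is a $c$ with $\delta_n\Lambda\subset t^{-c}\Lambda$ for all $n$.*

*Proof.* Necessity holds because any two lattices are commensurable by powers of $t$. Conversely, $\sum_nR[[t]]\,\delta_n\Lambda$ lies between $\Lambda$ and $t^{-c}\Lambda$, so it is a lattice. It is $\mathcal A$-stable by (1.0.1). ∎

**1.2 Lemma.** *If $E$ is bounded, there are finitely many $\alpha\in\mathbb Z_p$, distinct modulo $\mathbb Z$, such that*
$$E=\bigoplus_\alpha W_\alpha\otimes_RR((t)).$$
*The weight spaces are finite projective $R$-modules. Boundedness, and the formation of the weight spaces, are preserved by any noetherian base change $R\to R'$.*

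*Proof.* Let $Q$ be a finite $R$-module with an $R$-linear action of $\mathcal A$. The characteristic functions of the classes modulo $q$ decompose $Q$ as a direct sum. These decompositions refine one another as $q$ grows. Since $Q$ is noetherian, they stabilize. Thus $Q$ is a finite direct sum of weight spaces.

Let $\Lambda$ be a stable lattice, and let $S$ be the finite set of weights of $\Lambda/t\Lambda$. The weights of $t^i\Lambda/t^{i+1}\Lambda$ are $S+i$, so a given $\beta$ occurs in only finitely many of these quotients. As $\Lambda$ is complete,
$$W_\beta\cong(t^{-c}\Lambda/t^c\Lambda)_\beta\qquad\text{for }c\gg0 .$$
In particular $W_\beta$ is finite over $R$.

Decomposing modulo higher and higher powers of $t$, one writes each $v\in E$ uniquely as a convergent sum of weight vectors, with weights in $S+\mathbb Z_{\ge -c}$ for some $c$. Choosing representatives $\alpha$ for $S$ modulo $\mathbb Z$ gives the stated decomposition. Each $W_\alpha$ is an $R$-module summand of the flat module $E$, hence is projective.

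The decomposition persists after base change. A function $h$ of period $q$ then acts on $t^jW_\alpha\otimes_RR'((t^q))$ by the scalar $h(\alpha+j)$. So the new weight space is $W_\alpha\otimes_RR'$, and $\bigoplus W_\alpha\otimes_R R'[[t]]$ is a stable lattice. ∎

The next result is where completeness of $B$ and positivity of $M$ enter.

**1.3 Proposition.** *Let $E$ be a stratified bundle on $\mathcal U$, and let $(B,M,\varphi_i)$ be a formal cone. Each $\varphi_i^*E$ is bounded. The weight spaces $W_\alpha$ glue to vector bundles $\mathcal W_\alpha$ on $B$, and in $\mathbb Z_p$*
$$\deg\mathcal W_\alpha=\alpha\cdot\operatorname{rk}\mathcal W_\alpha\cdot\deg M. \tag{1.3.1}$$

*Proof.* Write $U_i=\operatorname{Spec}R_i$. Choose a coherent extension $\mathcal G$ of $E$ to $\mathcal X$, and let $\Lambda_i$ be the double dual of $\varphi_i^*\mathcal G$. This is a lattice in $\varphi_i^*E$. It is projective, because $R_i[[t]]$ is regular of dimension two. The maps $A(U_i)\to A(U_i\cap U_j)$ are flat, so the $\Lambda_i$ agree on overlaps. Thus the modules $\Lambda_i/t\Lambda_i$ glue to a vector bundle $\mathcal F$ on $B$, and the modules $t^{-c}\Lambda_i/t^{1-c}\Lambda_i$ glue to $\mathcal F\otimes M^{-c}$. By (1.0) the operators $\delta_n$ also agree on overlaps.

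Let $c_n\ge0$ be the least integer such that
$$\delta_a\Lambda_i\subset t^{-c_n}\Lambda_i\qquad\text{for all $i$ and all }a\le n .$$
It exists by (1.0.1), and $c_0=0$. Suppose $c=c_n>c_{n-1}$. For $f\in R_i[[t]]$ and $v\in\Lambda_i$, (1.0.1) gives
$$\delta_n(fv)\equiv f\,\delta_n(v)\pmod{t^{1-c}\Lambda_i}.$$
So $\delta_n$ induces an $\mathcal O_B$-linear map
$$\mathcal F\to\mathcal F\otimes M^{-c},$$
which is non-zero by the minimality of $c$. Since $\deg M>0$, no such map exists for large $c$. Hence the $c_n$ are bounded, and (1.1) applies. The weight spaces glue by (1.2).

I claim that $q$ divides $\deg\mathcal W_\beta$ whenever $\beta\in q\mathbb Z_p$. Over an open set $\operatorname{Spec}R$ with a generator $t$ of $M$, let $\theta\in\operatorname{End}_{R^q}(R)$ act on $R((t))$ coefficient by coefficient. This operator is linear over $q$-th powers and commutes with $\mathcal A$. It therefore acts on the pullback of $E$ and preserves $W_\beta$.

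Since $q$ divides $\beta$, we have
$$W_\beta\subset R((t^q))\otimes_{F^m}E_m .$$
The action of $\theta$ on $R((t^q))$ does not depend on $t$, because another generator changes $t^q$ by an element of $R^q$. So the local actions glue, and $\mathcal W_\beta$ is a module over $\mathcal End_{\mathcal O_B^q}(\mathcal O_B)$. By Morita equivalence it is the pullback of a vector bundle under $F^m$. This proves the claim.

Now choose $j\in\mathbb Z$ with $j\equiv\alpha\pmod q$. Applying the claim to $\mathcal W_{\alpha-j}\cong\mathcal W_\alpha\otimes M^{-j}$ gives (1.3.1) modulo $q$. As $q$ is arbitrary, (1.3.1) follows. ∎

**1.4 Lemma.** *Let $Z$ be a smooth $k$-variety, $j:Z^\circ\to Z$ the complement of a divisor, and $E$ a stratified bundle on $Z^\circ$ with generic fibre $V$. Suppose that, for each generic point $\xi$ of the divisor, $V$ contains a $\mathcal D$-stable $\mathcal O_{Z,\xi}$-lattice. Then $E$ extends uniquely to a stratified bundle on $Z$. Morphisms between such bundles also extend.*

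*Proof.* Put $O=\mathcal O_{Z,\xi}$. By Morita equivalence, an $\operatorname{End}_{O^q}(O)$-module of finite length over $O$ has length divisible by $q$. So a $\mathcal D$-module of finite length over $O$ is zero. Applying this to $(\Lambda+\Lambda')/\Lambda$ shows that a stable lattice $\Lambda$ contains every finite stable submodule $\Lambda'$ of $V$. Hence stable lattices are unique, and morphisms respect them.

The sections of $j_*E$ lying in all these lattices form a coherent $\mathcal D$-stable extension of $E$. It is locally free by [BerthelotOgus78, 2.16]. A locally free extension is determined by its stalks in codimension one, which gives the remaining assertions. ∎

**Proof of (0.2).** For each component $\Delta$ of $D$ fix data as in (0.1), with line bundle $M_\Delta$. Let $N$ be the prime-to-$p$ part of
$$r!\prod_\Delta\deg M_\Delta .$$
Let $E$ have rank at most $r$. Fix $\Delta$, and let $E_K$ be the pullback of $E$ to $K((t))$.

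By (1.3) and (1.2), the pullback of $E$ to $\overline K((t))$ is bounded. Its weights lie in $\frac1N\mathbb Z$, by (1.3.1) and because they belong to $\mathbb Z_p$. The criterion (1.1) can be read from the coordinates of the vectors $\delta_n(v_i)$, for a basis $v_i$ of $E_K$. So $E_K$ is bounded too, and
$$E_K=\bigoplus_\alpha W_\alpha\otimes_KK((t)),\qquad N\alpha\in\mathbb Z .$$

Let $Z$ be an étale chart of $\mathcal X_N$, and let $\xi$ be a generic point of the divisor over $\Delta$. Put $O=\mathcal O_{Z,\xi}$ and $s^N=t$. The ring $K[[s]]$ is a completed local ring of an étale chart of $\mathcal X_N$: adjoin to $\mathcal O_{X,\eta}$ an $N$-th root of a uniformizer congruent to $t$ modulo $t^2$. Taking the fibre product of this chart with $Z$, we find a finite separable extension $K'/K$ such that $O'=K'[[s]]$ is the completion of a local ring étale over $O$.

A vector of weight $\alpha$ for $t$ has weight $N\alpha$ for $s$. Therefore
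$$E_K\otimes K'((s))=W((s)),\qquad W=\bigoplus_\alpha s^{-N\alpha}W_\alpha\otimes_KK',$$
and $W$ is the space of vectors of weight zero for $s$.

The ring $\operatorname{End}_{O'^q}(O')$ is generated by $O'$, by $\operatorname{End}_{K'^q}(K')$ acting on coefficients, and by the operators $s^{-n}\delta_n$ with $n<q$. The operators acting on coefficients commute with $\mathcal A$ and with $s$, so they preserve $W[[s]]$. So do the last ones, since
$$s^{-n}\delta_n(ws^j)=\binom jn ws^{j-n},\qquad w\in W .$$

We have $O'=O\otimes_{O^q}O'^q$, so differential operators on $O$ extend to $O'$. The intersection of $W[[s]]$ with the generic fibre of $E$ on $Z$ is thus a $\mathcal D$-stable $O$-lattice. By (1.4), $E$ extends over every chart $Z$. The extensions are unique, so they descend to $\mathcal X_N$. ∎

**Proof of (0.3).** On a chart of $\mathcal X$, take the $\mu_N^a$-invariants in the extension given by (0.2). They form a locally free extension of $E$. The operators $\delta_n$ for $t_i$ lift to $s_i^j\mapsto\binom{j/N}{n}s_i^j$, which are differential operators commuting with $\mu_N^a$. Operators in the other coordinates lift as well. So the invariants are stable under logarithmic operators. The exponents are the weights found above.

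If $\mathcal X$ is proper, so is $\mathcal X_N$. It has a finite cover by a scheme [LaumonMoretBailly00, 16.6]. Take for $Y$ a smooth projective alteration of a dominant component [deJong96, 4.1]. ∎

## §2 Complete curves and formal coordinates along them

In this section $\Omega$ is an algebraically closed field of characteristic $p$.

I use the following theorem of Keel [Keel99, 0.2]. Let $L$ be a nef line bundle on a projective $\Omega$-scheme. Let $\mathbb E(L)$ be the reduced closure of the union of the subvarieties $Z$ with $L^{\dim Z}\cdot Z=0$. If $L|_{\mathbb E(L)}$ is semi-ample, then so is $L$.

The first lemma is known. I reproduce the argument of [ChenGounelasOttem26, §3]; see also [Choi23].

**2.1 Lemma.** *Let $c_1,\dots,c_m$ be distinct points of a smooth connected projective curve $C$ over $\Omega$ of genus at least two. There are a smooth connected projective curve $B$, a point $b\in B$, and non-constant maps $f_i:B\to C$ with pairwise disjoint graphs, such that $f_i(b)=c_i$.*

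*Proof.* For $m=1$ take $B=C$. Given $f_1,\dots,f_{m-1}$, with graphs $\Gamma_i\subset B\times C$, put
$$L=\operatorname{pr}_2^*\omega_C+\sum\Gamma_i .$$
By adjunction $L|_{\Gamma_i}$ is trivial. Any other irreducible curve dominates $C$ or meets $\Gamma_1$, so $L$ has positive degree on it. Thus $L$ is nef, $L^2=L\cdot\operatorname{pr}_2^*\omega_C>0$, and $\mathbb E(L)=\bigcup\Gamma_i$.

By Keel's theorem there is a birational morphism to a normal projective surface which contracts exactly the $\Gamma_i$. Choose a hypersurface section through the image of $(b,c_m)$ which misses the images of the $\Gamma_i$. Its inverse image has a component through $(b,c_m)$ disjoint from the $\Gamma_i$. This curve dominates both factors, since every fibre of either projection meets $\Gamma_1$. Replace $B$ by its normalization, and let $f_m$ be the projection to $C$. ∎

**2.2 Remark.** One may replace $B$ by a purely inseparable cover of degree $q$. This keeps the genus and multiplies each $\deg f_i^*\omega_C$ by $q$. So I may assume $\deg f_i^*\omega_C\ge2g(B)$ for all $i$.

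**2.3 Lemma.** *Let $f:B\to C$ be a map such that $L=f^*\omega_C$ has positive degree, at least $2g(B)$. Let $I$ be the ideal of its graph in the completion of $B\times C$ along the graph, viewed as an $\mathcal O_B$-module. Let $z$ be any formal coordinate on $C$ at $f(b)$. Then $I\to I/I^2=L$ has an $\mathcal O_B$-linear section $\sigma$ whose fibre at $b$ sends the class of $z$ to $z$.*

*Proof.* Suppose $\sigma$ has been constructed modulo $I^{j+1}$, with $j\ge1$. Its lifts modulo $I^{j+2}$ with the prescribed value at $b$ exist locally on $B$. They form a torsor under
$$\mathcal Hom(L,I^{j+1}/I^{j+2})(-b)=L^j(-b).$$
This bundle has degree greater than $2g(B)-2$, so its $H^1$ vanishes and a global lift exists. Pass to the limit. ∎

For each local generator $e$ of $L$, the element $\sigma(e)$ is a formal coordinate along the graph. Two such coordinates differ only by multiplication by a unit of $\mathcal O_B$.

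## §3 Counter-examples

Both examples rest on one observation.

**3.0 Lemma.** *Let $\pi$ be a cyclic étale cover of $\mathcal U$ of degree $p$, and give $E=\pi_*\mathcal O$ the stratification defined by Frobenius. If $E$ extends to some $\mathcal X_N$, then $\pi$ is unramified along $D$.*

*Proof.* By (1.4) the multiplication on $E$, the trace form $E\to E^\vee$ and its inverse all extend. So the extension is an étale algebra. The inertia groups along $D$ then have order dividing both $N$ and $p$. ∎

**3.1 Proposition.** *Suppose $g\le2$, $2g-2+n>0$ and $(g,n)\ne(0,3)$. Then $\mathcal M_{g,n}$ has a stratified bundle which extends to none of the root stacks of $\overline{\mathcal M}_{g,n}$.*

*Proof.* The coarse spaces $M_{0,n}$, $M_{1,1}$ and $M_2$ are affine; for the last see [Igusa60]. So $\mathcal M_{g,n}$ has a non-constant regular function $f$. It has a pole along some boundary divisor. Write its polar part there as $\sum_{j>0}a_jt^{-j}$, with $a_j\in\overline K$.

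Choose $j$ prime to $p$ with some $a_{jp^i}\ne0$. For $c\in k$, reduce the polar part of $cf$ modulo elements $h^p-h$ until all its exponents are prime to $p$. The coefficient of $t^{-j}$ becomes
$$\sum_i(c\,a_{jp^i})^{1/p^i},$$
which vanishes for only finitely many $c$. For any other $c$ the cover $w^p-w=cf$ is ramified. Apply (3.0). ∎

**3.2 Example.** In (0.2) it is not enough that $D$ be covered by complete curves on which its normal bundle is negative.

Let $p=2$, and let $A$ be a product of two ordinary elliptic curves. The singularities of $A/\pm1$ are four points of type $D_4$ [Shioda74]. Let $X$ be the minimal resolution and $D$ the exceptional divisor, a union of $(-2)$-curves.

The surface $A$ gives an étale double cover of $X\setminus D$. If it were unramified along $D$, it would split over the henselization of each singular point, because the exceptional fibres are trees of rational curves. This is impossible, since $A$ is smooth and has only one point over each singular point. By (3.0) the conclusion of (0.2) fails.

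## §4 The boundary of $\overline{\mathcal M}_{g,n}$

### Plumbing

I recall the construction, for which see [IharaNakamura97] and [Looijenga13].

Let $R$ be a noetherian $k$-algebra. Let $\widetilde C$ be a smooth projective curve over $R$, possibly disconnected, with disjoint sections $x_1,\dots,x_n,y,y'$. Assume that identifying $y$ with $y'$ gives a stable $n$-pointed curve $C_0$ of genus $g$. Let $z,z'$ be formal coordinates along $y,y'$.

Over $R[t]/(t^m)$, glue the trivial deformation of $\widetilde C\setminus\{y,y'\}$ to the formal node $zz'=t$. The resulting structure sheaf is the kernel of the difference of expansions
$$\mathcal O_{\widetilde C\setminus\{y,y'\}}[t]/(t^m)\ \oplus\ R[[z,z']]/(zz')^m\ \longrightarrow\ \big(R((z))\times R((z'))\big)[t]/(t^m).$$
Here one substitutes $z'=t/z$ in the first factor and $z=t/z'$ in the second. All three terms are flat over $R[t]/(t^m)$. Modulo $t$ the map is onto, with kernel $\mathcal O_{C_0}$. So these are compatible flat deformations of $C_0$.

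By Grothendieck's existence theorem they come from a stable pointed curve over $R[[t]]$, that is, from a map
$$P(z,z'):\operatorname{Spec}R[[t]]\to\overline{\mathcal M}_{g,n}.$$
The construction has the following properties.

**(4.1)** It commutes with base change in $R$.

**(4.2)** The relative singular locus is $z=z'=0$, and $t$ vanishes on it. So $\operatorname{Spec}R((t))$ maps to $\mathcal M_{g,n}$.

**(4.3)** For units $u,u'\in R$, replacing $(z,z',t)$ by $(uz,u'z',uu't)$ does not change the gluing. Thus $P(uz,u'z')$ and $P(z,z')$ are canonically identified under this change of parameter.

**Proof of (0.4).** Let $\Delta$ be a boundary divisor. Its generic curve has one node. Choose an étale chart $X$ and a generic point $\eta$ over $\Delta$, with residue field $K$, such that both branches of the node are defined over $K$. Let $(\widetilde C,x_i,y,y')$ be the pointed normalization, and choose formal coordinates $z,z'$ over $K$.

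The map $P(z,z')$ lifts to $X$. It gives a homomorphism
$$\widehat{\mathcal O}_{X,\eta}\to K[[t]]$$
which is the identity on residue fields. The smoothing parameter of the node is a local equation for $\Delta$, by [DeligneMumford69, §1] and [Knudsen83]. Hence a uniformizer maps to a unit multiple of $t$, and the homomorphism is an isomorphism. It remains to show that, over $\Omega=\overline K$, the arc $P(z,z')$ is a ruling of a formal cone.

Since $g\ge3$, some component $C$ of $\widetilde C_\Omega$ has genus at least two. Label the branches so that $y\in C$. Apply (2.1) and (2.2) to those of the points $x_i,y,y'$ which lie on $C$. Keep the other component, if there is one, and its points constant. This gives disjoint sections of $B\times\widetilde C_\Omega\to B$ which take the original values at $b$.

Let $L,L'$ be the conormal bundles of the sections $y,y'$. Then $\deg L>0$. Either $\deg L'>0$, or $y'$ is constant and $L'$ is trivial. In both cases $M=L\otimes L'$ has positive degree.

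By (2.3) there are linear families of formal coordinates $\sigma$ along $y$ and $\sigma'$ along $y'$ which give $z,z'$ at $b$. When $y'$ is constant, take for $\sigma'$ the constant family defined by $z'$.

Cover $B$ by affine open sets $U_i$ on which $L,L'$ have generators $e,e'$. Put $t=e\otimes e'$ and
$$\varphi_i=P(\sigma(e),\sigma'(e')):\operatorname{Spec}A(U_i)\to\overline{\mathcal M}_{g,n}.$$
Since $\sigma$ and $\sigma'$ are linear, (4.3) shows that $\varphi_i$ is canonically independent of $e,e'$. By (4.1) and (4.2) the $\varphi_i$ form a formal cone. Its ruling over $b$ is $P(z,z')$. So $\Delta$ is conical.

This construction can be made over $\overline{\mathbb F}_p$ and then extended to any $k$, so the degrees of the bundles $M$ can be chosen to depend only on $g,n,p$. The remaining assertions follow from (0.3). ∎

## §5 The boundary of $C[n]$

**Proof of (0.5).** By [FultonMacPherson94], $C[n]$ is the closure of $F(C,n)$ in the product of $C^n$ with the blowups of the $C^S$ along their small diagonals, for $S\subset\{1,\dots,n\}$ with $|S|\ge2$. Its boundary has normal crossings, with one component for each $S$. At its generic point this component agrees with the exceptional divisor of the blowup of $C^n$ along the diagonal of $S$.

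Say $S=\{1,\dots,m\}$, and let $w$ be a separating function on $C$. Near this generic point the functions
$$w(x_1),\qquad t=w(x_2)-w(x_1),\qquad a_i=\frac{w(x_i)-w(x_1)}{t}\ \ (3\le i\le m),\qquad w(x_j)\ \ (j>m)$$
are étale coordinates. They identify the completed local ring with $K[[t]]$.

Put $a_1=0$ and $a_2=1$. Let $y\in C(K)$ be the point $x_1$, with formal coordinate $z=w-w(y)$. The arc to be considered keeps $x_j$ fixed for $j>m$, and is given by
$$z(x_i)=a_it,\qquad i\le m .$$

Over $\Omega=\overline K$, apply (2.1) and (2.2) to $y,x_{m+1},\dots,x_n$. Let $M$ be the conormal bundle of the section through $y$, and take $\sigma$ from (2.3). For a local generator $t$ of $M$ on $U=\operatorname{Spec}R$, define $R[[t]]$-points $x_1,\dots,x_m$ of $C$ by requiring the formal coordinate $\sigma(t)$ to take the value $a_it$ at $x_i$. Both sides are multiplied by the same unit when $t$ is changed, so these points do not depend on $t$. For $j>m$ use the sections given by (2.1).

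The $a_i$ are distinct elements of $\Omega$, and the sections are disjoint. Hence the ideal of each diagonal pulls back to $(t)$ or to the unit ideal. The maps $\operatorname{Spec}A(U)\to C^n$ therefore lift uniquely to $C[n]$, and they send $\{t\ne0\}$ into $F(C,n)$. They form a formal cone whose ruling over $b$ is the given arc. ∎
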